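# The Optimal Time for Plurality Consensus with Short Messages

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *plurality consensus* on the clique in the PULL model. Each of $n$ anonymous nodes holds one of $k$ colors, in every round it reads the messages displayed by $h$ random nodes, and all nodes must learn the most frequent initial color. Becchetti et al. asked whether small samples and short messages allow polylogarithmic time. Protocols taking $O(\log k\log n)$ rounds have been known since 2016, while the best lower bound valid for all protocols has remained $\Omega(\log n)$.

We prove that these protocols are optimal. There are constants $c,C>0$ such that, for $(h\log n)^C\le k\le n^c$, every protocol with at most $n^c$ distinct messages needs $\Omega(\log k\log n/\log(h+1))$ rounds, even if the plurality leads by $n^{3/5}$ nodes. Memory, local computation and shared randomness are unrestricted. The bound is attained with $k+1$ messages.

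We also show that the usual assumption of a bias of about $\sqrt n$ cannot be dropped. With bias $s\le\sqrt n$, every protocol with at most $n^{1/10}$ messages reads $\Omega(\min\{n/s^2,n^{1/7}\})$ samples per node, already for two colors.

## 1 Introduction

Each of $n$ anonymous nodes holds a color from $[k]$. The *bias* of this configuration is the number of nodes by which the most frequent color, the *plurality*, exceeds the runner-up. In the *Plurality Consensus* problem all nodes have to learn the plurality, given that the bias is at least $s$. We work on the clique with synchronous one-way communication, known as the PULL model: in every round each node displays a message and reads those of $h$ random nodes.

Becchetti et al. [3] analyzed the 3-majority dynamics in this model. For moderate $k$ and sufficient bias it takes $\Theta(k\log n)$ rounds in the worst case, whereas an approximate median can be found in $O(\log n)$ rounds [9]. They asked whether some protocol with small memory, samples and messages achieves polylogarithmic time for every $k$.

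Ghaffari and Parter [12] and Berenbrink et al. [4] answered this with protocols that take $O(\log k\log n)$ rounds when the bias is roughly $\sqrt n$ or more. These protocols repeat a phase that squares the color frequencies. One phase doubles a small relative gap. However, it may leave only a $1/k$ fraction of the nodes colored, and recoloring the others takes $\Theta(\log k)$ rounds.

This leaves two questions. Is the factor $\log k$ a cost of this design or of the problem? Is a bias of about $\sqrt n$ necessary? The first is delicate because after $O(\log n)$ rounds every node can depend on every input, so counting how far information has spread gives nothing more.

**Our contribution.** We answer both questions for all protocols whose messages have at most $c\log n$ bits, where $c>0$ is a small absolute constant.

Our main result (Theorem 4.1) is that, for $(h\log n)^C\le k\le n^c$, every such protocol needs
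$$\Omega\left(\frac{\log k\,\log n}{\log(h+1)}\right)$$
rounds, even with bias $n^{3/5}$. Nodes may have unbounded memory, a common clock and shared random bits, and they may treat the colors asymmetrically. A matching upper bound (Theorem 3.1) uses $k+1$ messages.

For constant $h$ and $k=n^{\Omega(1)}$, the bound is $\Omega(\log^2 n)$. Thus the worst-case running time of [2, 4, 12] is optimal in this model, and finding the plurality is harder than approximating the median by a factor $\log k$. Samples of polylogarithmic size save only a factor $O(\log\log n)$.

Our second result (Theorem 4.6) concerns the bias. With at most $n^{1/10}$ messages and bias $s\le\sqrt n$, each node must read $\Omega(\min\{n/s^2,n^{1/7}\})$ samples. Hence polylogarithmic time with polylogarithmic samples requires $s\ge\sqrt n/\mathrm{polylog}(n)$.

Some limit on the messages is needed, since unbounded messages let every node collect the whole input in $O(\log n)$ rounds. Our results do not cover messages long enough to carry unique identifiers, nor two-way interactions.

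**Related work.** The protocols of [4, 12] were analyzed further by Bankhamer et al. [2]. They obtain $O((\log k+\log\log n)\log n)$ rounds for all $k\le n$, and the plurality wins when the bias is $\Omega(\sqrt{n\log n})$.

To our knowledge, the only previous time bound for arbitrary protocols is $\Omega(\log n)$, which holds already for simple consensus [6]. Stronger bounds are known for particular rules, such as 3-majority [3, 14] and the undecided-state dynamics [11]. Recently, d'Amore et al. [8] gave a nearly tight bound for all fixed, color-symmetric rules in which a node remembers only its color. That bound is polynomial in $k$ for constant $h$, so it cannot extend to protocols with memory.

A lower bound of the form $n/s^2$ is known for rumor spreading when the channel corrupts messages [5]. Our channel is noiseless. With two-way interactions, bias $1$ suffices for two colors in $O(\log n)$ parallel time [10], so Theorem 4.6 separates the two kinds of communication.

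Two ideas in our proof come from elsewhere. Lemma 2.2 is an instance of the method of types [7]. Hiding one large coordinate in a Gaussian vector is standard in lower bounds for adaptive linear measurements [1, 13].

**Roadmap.** Section 2 defines the model. Section 3 gives the upper bound and Section 4 the lower bounds. Section 5 lists open questions.

## 2 Preliminaries

**Definition 2.1 (protocols).** A *protocol with $h$ samples and $K$ messages* has an alphabet $\Sigma$ of size $K$ and works as follows.

> *In round $t=1,\dots,T$, every node displays a message from $\Sigma$. It then reads the messages of $h$ nodes chosen independently and uniformly at random, possibly including itself. After round $T$ it outputs a color.*

A node learns neither whom it reads nor who reads it. Its messages and its output are arbitrary functions of the round number, its color, everything it has read, its private random bits, and random bits shared by all nodes. The protocol may depend on all parameters. It *succeeds* if all nodes output the plurality. It *solves bias $s$* if it succeeds with probability at least $2/3$ from every configuration of bias at least $s$.

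Throughout, $n$ is sufficiently large, and *w.h.p.* means with probability $1-n^{-\Omega(1)}$.

Fix the shared bits, and call the color and private bits of a node its *input*. A run $X$ consists of the inputs and of all messages read. Let $H_t(y)$ be the number of nodes that display $y$ in round $t$. Put $\nu_t=H_t/n$ and $\boldsymbol\nu(X)=(\nu_1,\dots,\nu_T)$.

For a *fixed* sequence $\boldsymbol\nu$ of distributions on $\Sigma$, let $\mathbf P^{\boldsymbol\nu}$ be the law in which the inputs are distributed as in the real run and every read of round $t$ is drawn independently from $\nu_t$.

**Lemma 2.2 (independent reads).** *Let an event $B_{\boldsymbol\nu}$ be given for every sequence $\boldsymbol\nu$. Then*
$$\mathbf P\big(X\in B_{\boldsymbol\nu(X)}\big)\le (n+1)^{KT}\max_{\boldsymbol\nu}\mathbf P^{\boldsymbol\nu}(B_{\boldsymbol\nu}).$$

*Proof.* Given the inputs, the probability of the reads in $X$ is the product of $\nu_t(y)$ over all reads, where $t$ is the round of the read, $y$ is its value, and $\boldsymbol\nu=\boldsymbol\nu(X)$. So $\mathbf P$ and $\mathbf P^{\boldsymbol\nu}$ agree on the runs with $\boldsymbol\nu(X)=\boldsymbol\nu$. At most $(n+1)^{KT}$ sequences can occur. ∎

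## 3 Upper bound for $h$ samples

The protocol in this section is that of [4, 12], with the recoloring sped up by larger samples. We analyze it to show that our lower bound has the right dependence on $h$.

**Theorem 3.1 (upper bound).** *Let $2\le k\le n^{1/20}$. A protocol with $h$ samples and $k+1$ messages succeeds w.h.p. from every configuration of bias at least $n^{3/5}$ in $O\big(\log n\,(1+\log k/\log(h+1))\big)$ rounds.*

*Proof.* A node displays its current color or is blank. A phase begins with a *selection* round, in which a colored node becomes blank unless its first read is its own color. Then come $\ell=\lceil 2\ln(8k^2)/\ln(h+1)\rceil$ *recoloring* rounds, in which a blank node adopts the first color it reads, if any. After $O(\log n)$ phases, each node outputs the most frequent color among $O(\log n)$ further reads.

Let $c_j$ be the current size of color $j$, and let color $1$ be the plurality. Put $r=\max_{j\ne1}c_j/c_1$ and $\zeta=k\sqrt{\ln n/n}$. Suppose that a phase starts with $r\le1$ and at least $n/2$ colored nodes, so that $c_1\ge n/(2k)$. The following estimates hold w.h.p. by Lemma A.1.

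After selection, color $j$ has size $c_j^2/n\pm O(\zeta c_1^2/n)$. So $r$ becomes at most $r^2+O(\zeta)$, and color $1$ keeps at least $n/(8k^2)$ nodes. A recoloring round multiplies all sizes by the same factor in expectation, with deviations of $O(\zeta)$ times the new size of color $1$. It therefore increases $r$ by $O(\zeta)$.

If a fraction $x$ of the nodes is colored, the expected fraction after a recoloring round is $1-(1-x)^{h+1}\ge (h+1)x/(1+hx)$. Hence the odds $x/(1-x)$ grow by a factor at least $\sqrt{h+1}$ per round until they reach $1$. The phase thus ends with at least $n/2$ colored nodes, and it maps $r$ to at most $r^2+O(\ell\zeta)\le r^2+n^{-0.43}$.

Initially $1-r\ge n^{-0.4}$. So $1-r$ grows by a factor $1.4$ per phase while $r\ge1/2$, and afterwards a phase maps $r$ to at most $r/2+n^{-0.43}$. After $O(\log n)$ phases we have $r\le1/(3k)$. Then $c_1\ge 3n/8$ and all other colors together have at most $c_1/3$ nodes, so w.h.p. every node outputs $1$. ∎

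## 4 Lower bounds

In the first subsection we state the time lower bound and set up its proof. The second bounds how fast a protocol can amplify a perturbation of its input. The third turns this bound into an indistinguishability statement and proves the theorem. The fourth treats small biases.

### 4.1 Lower bound for arbitrary protocols

**Theorem 4.1 (the general lower bound).** *There are constants $c,C>0$ such that the following holds. Let $(h\ln n)^C\le k\le n^c$, and consider a protocol with $h$ samples, $K\le n^c$ messages and*
$$T\le c\,\frac{\ln k\,\ln n}{\ln(h+1)}$$
*rounds. Then it succeeds with probability $o(1)$ on some configuration of bias at least $n^{3/5}$.*

Together with Theorem 3.1, this gives the optimal time.

**Corollary 4.2.** *Let $(h\ln n)^C\le k<K\le n^c$. The least number of rounds in which a protocol with $h$ samples and $K$ messages solves bias $n^{3/5}$ is $\Theta(\log k\log n/\log(h+1))$.*

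Restricting the input to $\min\{k,\lfloor n^{c/3}\rfloor\}$ colors extends the lower bound to all larger $k$.

**Corollary 4.3.** *Let $h=O(1)$ and $\ln^{2C}n\le k\le n$. Suppose that every message consists of at most one initially present color and at most $(c/2)\log_2 n$ further bits. Then solving bias $n^{3/5}$ takes $\Omega(\log k\log n)$ rounds.*

*Idea of the proof of Theorem 4.1.* We draw the colors from a nearly uniform distribution, described by a Gaussian vector $\theta\in\mathbb R^k$ with one raised coordinate. A small shift $u$ of $\theta$ changes the frequency of each message by a relative amount that is, to first order, linear in $u$.

A protocol can amplify this change quickly, but only along few directions. If we discard about $k^{1/3}$ directions every $\Theta(\log k/\log(h+1))$ rounds, our bound on the remaining response only doubles in each such period (Lemma 4.4). After a short run, shifts along the remaining directions still have a tiny linear effect, and their nonlinear effect is hidden by the sampling noise (Lemma 4.5). Yet for most colors $b$, one of these shifts makes $b$ the plurality.

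**Conventions.** We take $C=60$. We add a round in which every node displays its output, and still write $T$ for the number of rounds. Now $[k]\subseteq\Sigma$ and $K\le2n^c$. Let
$$L=\left\lfloor\frac{\ln k}{12\ln(25h)}\right\rfloor .$$
Then $L\ge1$ and $L=\Theta(\ln k/\ln(h+1))$. For small $c$ we therefore have
$$T\le (L/400)\log_2 n\le\ln^2n. \tag{1}$$

We use the parameters
$$\delta=n^{-0.39},\qquad \alpha=n^{-0.38},\qquad \eta=n^{-0.34},\qquad M=n^{0.36}.$$
They satisfy
$$\alpha M=\frac1{\eta M}=\eta\sqrt{n/M}=n^{-0.02},\qquad \alpha\eta^2n=n^{-0.06}. \tag{2}$$

We write $O^*(x)$ for a quantity of absolute value at most $(KhT\ln n)^{O(1)}x$, with an absolute constant in the exponent. We choose $c\le0.005$ so small that each of the finitely many factors hidden in this way is at most $n^{0.001}$. All $o(1)$ terms are uniform. The Euclidean norm is $|\cdot|$, the unit vectors of $\mathbb R^k$ are $e_a$, and $\mathbf 1=\sum_a e_a$.

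**Runs as arrays.** Our input distribution will not depend on the protocol, so we may fix all random bits. A run is then an array $X=(x_{v,j})$ with one row $x_v$ per node and *slots* $j=0,\dots,hT$. Slot $0$ holds the color of the node. Slot $j\ge1$ holds a read of round $t(j)=\lceil j/h\rceil$, and we put $t(0)=0$. The message of $v$ in round $t$ is a function $\varphi_{v,t}(x_v)$ of the slots in $J_t=\{j:t(j)<t\}$. Note that $|J_t|\le hT$. These functions define $H_t$ and $\nu_t$ for every array.

For $\theta\in\mathbb R^k$, let $p_\theta(a)$ be the distribution on $[k]$ proportional to $e^{\delta\theta_a}$. Let $\mathbf P_\theta$ be the law of the run when the colors are drawn independently from $p_\theta$. With $\nu_0=p_\theta$ and $H_0=np_\theta$,
$$\mathbf P_\theta(X)=\prod_{v,j}\nu_{t(j)}(x_{v,j}). \tag{3}$$

**Summaries.** Given an offset $\xi\in[0,1)$, the *summary* $\Gamma(X)$ of an array is the list of numbers
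$$\Gamma_t(y)=\big\lfloor \xi+\eta^{-1}\ln H_t(y)\big\rfloor\qquad(1\le t\le T,\ y\in\Sigma),$$
with value $-\infty$ when $H_t(y)=0$. A summary determines *reference laws*: $\bar\nu_t(y)$ is proportional to $e^{\eta\Gamma_t(y)}$ for $t\ge1$, and $\bar\nu_0$ is uniform on $[k]$. If $X$ has this summary and $|\theta|\le2k$, then
$$e^{-\eta}\bar\nu_t\le\nu_t\le e^{\eta}\bar\nu_t\qquad(0\le t\le T). \tag{4}$$

### 4.2 The slow directions

Fix a summary $\Gamma$. In the *reference experiment* we choose a uniform node $v$ and, independently, a row $x$ with independent entries $x_j\sim\bar\nu_{t(j)}$. Let $Y_t=\varphi_{v,t}(x)$, and let $m_t$ be the law of $Y_t$. A message $y$ is *heavy* in round $t$ if $nm_t(y)\ge M$ and $\bar\nu_t(y)\le2m_t(y)$. Otherwise it is *light*.

We define vectors in $\mathbb R^k$ recursively. Let $\tilde Z_0(a)=e_a$. For $t\ge1$ let
$$\tilde Z_t(y)=\mathbf E\Big[\sum_{j\in J_t}Z_{t(j)}(x_j)\ \Big|\ Y_t=y\Big]$$
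if $y$ is heavy, and $\tilde Z_t(y)=0$ if $y$ is light. For all $t\ge0$ let $Z_t=\tilde Z_t-\mathbf E_{\bar\nu_t}\tilde Z_t$.

For heavy $y$, the number $\delta\langle u,\tilde Z_t(y)\rangle$ is the first-order relative change of $m_t(y)$ when each earlier law $\bar\nu_\tau$ is multiplied by $1+\delta\langle u,Z_\tau\rangle$. The next lemma shows that it stays small outside a subspace of low dimension.

**Lemma 4.4 (slow directions).** *There is a subspace $V=V(\Gamma)$ of $\mathbb R^k$, with $\mathbf 1\in V$ and $\dim V\le\sqrt k$, such that for all $u\perp V$, all $0\le t\le T$ and all $y$,*
$$|\langle u,\tilde Z_t(y)\rangle|\le n^{1/300}|u|\qquad\text{and}\qquad|\langle u,Z_t(y)\rangle|\le n^{1/300}|u|.$$

*Proof.* For a subspace $U$ and a scale $A\ge1$, put
$$\varepsilon_t(U,A)=\sup_{u\in U,\,|u|\le1}\mathbf E_{\bar\nu_t}\Big[\cosh\frac{\langle u,Z_t\rangle}{A}-1\Big],\qquad \sigma_t(U,A)=\sum_{j\in J_t}\varepsilon_{t(j)}(U,A).$$

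*One round.* Let $t\ge1$ and suppose that $\sigma_t=\sigma_t(U,A)\le1/8$. Fix $u\in U$ with $|u|\le1$. The variables $w_j=\langle u,Z_{t(j)}(x_j)\rangle/A$, for $j\in J_t$, are independent and centered. Since $e^w\le1+w+2(\cosh w-1)$, we have $\mathbf Ee^{\pm w_j}\le1+2\varepsilon_{t(j)}$. Hence
$$\mathbf E\cosh\Big(\sum_j w_j\Big)\le e^{2\sigma_t}\le1+4\sigma_t .$$
Conditioning on $Y_t$ and applying Jensen's inequality gives
$$\sum_{y\text{ heavy}}m_t(y)\Big(\cosh\frac{\langle u,\tilde Z_t(y)\rangle}{A}-1\Big)\le4\sigma_t. \tag{5}$$

By the definition of heavy messages, it follows that $\mathbf E_{\bar\nu_t}\cosh(\langle u,\tilde Z_t\rangle/A)\le1+8\sigma_t$. If $w'$ is an independent copy of a variable $w$, then $\mathbf E\cosh(w-\mathbf Ew)\le\mathbf E\cosh(w-w')\le(\mathbf E\cosh w)^2$. Therefore $\varepsilon_t\le(1+8\sigma_t)^2-1\le24\sigma_t$, and
$$\sigma_{t+1}=\sigma_t+h\varepsilon_t\le25h\,\sigma_t. \tag{6}$$

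Heavy messages have $m_t(y)\ge1/n$, so (5) also gives
$$|\langle u,\tilde Z_t(y)\rangle|\le A\ln(2n),\qquad|\langle u,Z_t(y)\rangle|\le2A\ln(2n) \tag{7}$$
for every $y$. For $t=0$, (7) is immediate.

*Discarding directions.* Let $t\le T$. Suppose that $\sigma_t(U,A)\le1/8$ and that (7) holds, with this $U$ and $A$, for all rounds $\tau<t$. By (7), the projection of $Z_\tau(y)/A$ on $U$ has norm at most $2\ln(2n)$. So the quadratic form
$$u\mapsto\sum_{\tau<t}\mathbf E_{\bar\nu_\tau}\langle u,Z_\tau\rangle^2/A^2$$
on $U$ has trace at most $4T\ln^2(2n)$. Let $U'$ be the orthogonal complement in $U$ of its top $d=\lceil k^{1/3}\rceil$ eigenvectors.

Take $u\in U'$ with $|u|\le1$, and take $\tau<t$. The variable $w=\langle u,Z_\tau\rangle/A$ satisfies $\mathbf Ew^2\le4T\ln^2(2n)/d$ and $\mathbf E[\cosh w-1]\le1/8$. We use $\cosh z-1\le z\sinh z$, the identity $\sinh^2(w/2)=(\cosh w-1)/2$, and the Cauchy–Schwarz inequality. They give
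$$\mathbf E[\cosh(w/2)-1]\le\sqrt{\mathbf Ew^2}\le2\ln(2n)\sqrt{T/d}.$$
Summing over the slots, and using (1) and $k^{1/12}\ge(h\ln n)^5$, we get
$$\sigma_t(U',2A)\le2hT^{3/2}\ln(2n)\,k^{-1/6}\le k^{-1/12}/8. \tag{8}$$

*Iteration.* Start at $t=1$ with $U=\mathbf 1^\perp$ and $A=1$. Then $\sigma_1\le1/k\le k^{-1/12}/8$, because $\cosh z-1\le z^2$ on $[-1,1]$. Since $(25h)^L\le k^{1/12}$, inequality (6) keeps $\sigma$ at most $1/8$ for $L$ rounds, and (7) holds in those rounds. We then replace $(U,A)$ by $(U',2A)$ and continue from (8). The earlier instances of (7) remain valid, since $U$ shrinks and $A$ grows.

At most $T/L$ replacements occur. Let $V$ be the orthogonal complement of the final $U$. Then $\dim V\le1+dT\le\sqrt k$. By (1), the final scale satisfies $A\le2^{T/L}\le n^{1/400}$, so (7) proves the claim. ∎

### 4.3 Shifts that the protocol cannot see

We now return to the real process. The next lemma says that a shift orthogonal to $V(\Gamma)$ does not make the summary $\Gamma$ noticeably less likely. It holds for each summary separately, so the shift may depend on the summary of the entire run.

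**Lemma 4.5 (invisible shifts).** *Let $|\theta|\le k$. For every offset $\xi$ there is a set $\mathcal T_{\theta,\xi}$ of arrays such that:*

*(a) $\int_0^1\mathbf P_\theta(\mathcal T_{\theta,\xi})\,d\xi=1-o(1)$.*

*(b) For every summary $\Gamma$ and every $u\perp V(\Gamma)$ with $|u|\le k$,*
$$\mathbf P_{\theta+u}\big(\Gamma(X)=\Gamma\big)\ge(1-o(1))\,\mathbf P_\theta\big(\Gamma(X)=\Gamma,\ X\in\mathcal T_{\theta,\xi}\big).$$

*Proof.* We use two kinds of counts. For $1\le t\le T$, a set $S\subseteq J_t$ and values $z$ for the slots in $S$, let $F_{t,S,z}(y)$ be the number of nodes that would display $y$ in round $t$ if their entries in $S$ were overwritten by $z$. For $0\le t\le T$, let $N_t(y)$ be the number of entries of round $t$ that equal $y$. Round $t$ has $W_t$ entries, where $W_0=n$ and $W_t=nh$ for $t\ge1$.

Let $\Lambda=10KhT\ln n$. The set $\mathcal T_{\theta,\xi}$ consists of the arrays of positive probability that satisfy the following two conditions.

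- **(T1)** Each count $F_{t,S,z}(y)$ and $N_t(y)$ is within $\Lambda(\sqrt E+1)$ of its expectation $E$ under $\mathbf P^{\boldsymbol\nu(X)}$.
- **(T2)** No number $\xi+\eta^{-1}\ln H_t(y)$, with $t\ge1$ and $H_t(y)>0$, is within $n^{-0.01}$ of an integer.

Under any fixed $\mathbf P^{\boldsymbol\nu}$, each of the at most $3TK(K+1)^{hT}$ counts is a sum of independent indicators. By Lemmas 2.2 and A.1, (T1) fails with probability $o(1)$. For uniform $\xi$, (T2) fails with probability at most $2KTn^{-0.01}$. This proves (a).

For (b), fix $\Gamma$ and $u$. Put $\tilde f_t=\delta\langle u,\tilde Z_t\rangle$ and $f_t=\delta\langle u,Z_t\rangle$. Then $\mathbf E_{\bar\nu_t}f_t=0$, and Lemma 4.4 gives $|f_t|,|\tilde f_t|\le\alpha/2$.

**Step 1: editing a run.** Given $X$, mark every entry independently with probability $\alpha$. Redraw each marked entry of round $t$ from the distribution $\bar\nu_t(1+f_t/\alpha)$. Call the result $X'$ and its probability $Q(X,X')$. Primes will denote quantities of $X'$, with $\nu_0'=p_{\theta+u}$.

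An entry with law $\bar\nu_t$ is turned into one with law $\bar\nu_t(1+f_t)$. Let $\bar P$ and $\bar P'$ be the corresponding product laws on arrays. Then $\sum_X\bar P(X)Q(X,X')=\bar P'(X')$. Define
$$\rho(X,X')=\frac{\mathbf P_{\theta+u}(X')}{\bar P'(X')}\cdot\frac{\bar P(X)}{\mathbf P_\theta(X)}.$$
Below, $X$ ranges over the arrays of $\mathcal T_{\theta,\xi}$ with summary $\Gamma$, and $X'$ over the arrays with summary $\Gamma$ and $\bar P'(X')>0$. We have
$$\mathbf P_{\theta+u}(\Gamma)\ge\sum_{X'}\mathbf P_{\theta+u}(X')\sum_X\frac{\bar P(X)Q(X,X')}{\bar P'(X')}=\sum_X\mathbf P_\theta(X)\sum_{X'}Q(X,X')\rho(X,X').$$
It therefore suffices to fix such an $X$ and show that, with probability $1-o(1)$ over the edit, $\Gamma(X')=\Gamma$ and $\ln\rho=o(1)$.

**Step 2: the message counts.** Fix $t\ge1$ and $y$. Write $H=H_t(y)$, $H'=H'_t(y)$ and $\mu=nm_t(y)$.

For $S\subseteq J_t$, let $\pi_S=\alpha^{|S|}(1-\alpha)^{|J_t|-|S|}$ be the probability that $S$ is the set of marked slots of a given row within $J_t$. Let $F_S$ be the average of $F_{t,S,z}(y)$ when $z$ is drawn from the redrawing distributions. Then $F_\emptyset=H$ and $\mathbf EH'=\sum_S\pi_SF_S$.

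The counterpart of $F_S$ in the reference experiment is
$$\mu_S=n\,\mathbf E\Big[\mathbb 1\{Y_t=y\}\prod_{j\in S}\big(1+f_{t(j)}(x_j)/\alpha\big)\Big]\le2^{|S|}\mu .$$
By (4), each expectation in (T1) is within a factor $e^{\eta hT}=1+O^*(\eta)$ of its value under the reference laws. Averaging (T1) over $z$ and using the concavity of the square root, we obtain
$$F_S=\mu_S+2^{|S|}\,O^*(\eta\mu+\sqrt\mu+1). \tag{9}$$
For $S=\emptyset$, this shows that $H=(1+o(1))\mu$ whenever $\mu\ge M$. Hence $y$ is heavy if and only if $\mu\ge M$.

We also have
$$\sum_{S\ne\emptyset}2^{|S|}\pi_S=O^*(\alpha),\qquad\sum_{|S|\ge2}2^{|S|}\pi_S=O^*(\alpha^2).$$
So the expected number of nodes that start or stop displaying $y$ in round $t$ is at most
$$\sum_{S\ne\emptyset}\pi_S(H+F_S)=O^*(\alpha(\mu+1)). \tag{10}$$
This also bounds the variance of $H'$, which is a sum of independent indicators. For light $y$, (10) is $O^*(\alpha M)$. By (2), with probability $1-o(1)$ *no light count changes at all*.

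Now let $y$ be heavy. By the definition of $\tilde Z_t$, we have $\sum_{j\in J_t}(\mu_{\{j\}}-\mu)=\mu\tilde f_t(y)/\alpha$. The sets with $|S|\ge2$, and the difference between $\pi_{\{j\}}$ and $\alpha$, contribute $O^*(\alpha^2\mu)$. Thus (9) gives
$$\mathbf EH'-H=\sum_{S\neq\emptyset}\pi_S(F_S-H)=\mu\tilde f_t(y)+O^*(\alpha\eta\mu+\alpha\sqrt\mu).$$
Replacing $\mu\tilde f_t(y)$ by $H\tilde f_t(y)$ adds an error of the same order. Since $\alpha\eta^2n\le1$, this error is $O^*(\sqrt{\alpha H})$. By (10) and Lemma A.1, with probability $1-n^{-1}$ we have $H'-\mathbf EH'=O^*(\sqrt{\alpha H}+1)$.

Finally, $\alpha\le1/M$, and heavy messages have $H\ge M/2$. Hence, with probability $1-o(1)$, for all $t\ge1$ and all $y$,
$$H_t'(y)=H_t(y)\big(1+\tilde f_t(y)\big)+O^*\big(\sqrt{H_t(y)/M}\big). \tag{11}$$

In particular, each heavy count changes by a factor $1+O^*(1/M)$. So $\eta^{-1}\ln H_t(y)$ moves by $O^*(n^{-0.02})$, and (T2) gives $\Gamma(X')=\Gamma$.

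Both $H_t$ and $H'_t$ sum to $n$, so summing (11) over $y$ gives $\mathbf E_{\nu_t}\tilde f_t=O^*(1/\sqrt{nM})$. By (4) and $\alpha\eta\le1/\sqrt{nM}$, the same bound holds for $\mathbf E_{\bar\nu_t}\tilde f_t=\tilde f_t-f_t$. Therefore, whenever $H_t(y)>0$,
$$\frac{\nu_t'(y)}{\nu_t(y)}=1+f_t(y)+O^*\Big(\frac1{\sqrt{MH_t(y)}}\Big). \tag{12}$$

This also holds for $t=0$. Indeed, $u\perp\mathbf 1$ gives $f_0(a)=\delta u_a$, and with (4) it gives $\mathbf E_{p_\theta}e^{\delta u}=1+O(\alpha\eta)$. Hence $p_{\theta+u}(a)/p_\theta(a)=1+f_0(a)+O(\alpha\eta)$.

**Step 3: the likelihood ratio.** Fix $0\le t\le T$ and drop it from the notation. All sums are over the support of $\bar\nu$, on which $H\ge1$. Define
$$1+g=\frac{\nu}{\bar\nu},\qquad 1+g'=\frac{\nu'}{\bar\nu(1+f)},\qquad \Delta=N-W\bar\nu,\qquad\Delta'=N'-W\bar\nu(1+f).$$

By (4), applied to $X$ and $X'$, we have $g,g'=O(\eta)$. By (12), $g'-g=O^*(1/\sqrt{MH})$. By (T1) and (4), $\Delta=O^*(\eta H+\sqrt H)$.

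The count $N'$ is a sum of independent indicators, with mean $(1-\alpha)N+W\bar\nu(\alpha+f)$ and variance $O^*(\alpha H)$. So $\mathbf E\Delta'=(1-\alpha)\Delta$. By Lemma A.1 and (2), with probability $1-o(1)$ we have $\Delta'-\Delta=O^*(\sqrt{\alpha n})$ for all $t$ and $y$.

By (3), round $t$ contributes $\sum N'\ln(1+g')-\sum N\ln(1+g)$ to $\ln\rho$. Let $\psi(g)=\ln(1+g)-g$. Since $\sum\bar\nu g=\sum\bar\nu(1+f)g'=0$, this contribution equals
$$W\sum\bar\nu\big[(1+f)\psi(g')-\psi(g)\big]+\sum(\Delta'-\Delta)\ln(1+g')+\sum\Delta\big[\ln(1+g')-\ln(1+g)\big].$$

We have $\psi(g')=O(\eta^2)$ and $\psi(g')-\psi(g)=O(\eta|g'-g|)$. The three terms are therefore, respectively,
$$O^*\big(\alpha\eta^2n+\eta\sqrt{n/M}\big),\qquad O^*\big(\eta\sqrt{\alpha n}\big),\qquad O^*\big(\eta\sqrt{n/M}+1/\sqrt M\big).$$
By (2), each is $O^*(n^{-0.02})$. Summing over $t$ gives $\ln\rho=o(1)$. ∎

**Proof of Theorem 4.1.** Let $R=5\sqrt{\ln k}$. Choose a uniform color $b$, draw $\theta'$ from the Gaussian $\mathcal N(Re_b,I_k)$, and draw the colors independently from $p_{\theta'}$.

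With probability $1-o(1)$, every coordinate of $\theta'$ is within $2\sqrt{\ln k}$ of its mean. Then $\theta'_b\ge\theta'_a+1$ for all $a\ne b$, and so
$$n\big(p_{\theta'}(b)-p_{\theta'}(a)\big)\ge n\delta/(2k)\ge2n^{3/5}.$$
By Lemma A.1, with probability $1-o(1)$ the configuration has plurality $b$ and bias at least $n^{3/5}$. It remains to show that the probability that all nodes output $b$ is $o(1)$.

Fix $\xi$. A summary shows whether all nodes display the same color in the last round, and which one. So for each $\Gamma$ there is a set $B(\Gamma)$ of $k-1$ colors that are not the unanimous output.

Let $w_b=w_b(\Gamma)$ be the projection of $Re_b$ on $V(\Gamma)$, and let $u_b=Re_b-w_b$. Then $u_b\perp V(\Gamma)$ and $|u_b|\le R\le k$. Let $\gamma$ be the standard Gaussian density on $\mathbb R^k$. The probability $p_{\rm fail}$ that not all nodes output $b$ satisfies
$$p_{\rm fail}\ge\frac1k\sum_\Gamma\sum_{b\in B(\Gamma)}\int\gamma(\theta'-Re_b)\,\mathbf P_{\theta'}(\Gamma)\,d\theta'.$$

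In each integral substitute $\theta'=\theta+u_b$, and restrict $\theta$ to
$$\Theta=\{\theta:\ |\theta|\le2\sqrt k,\ |\langle\theta,\mathbf 1\rangle|\le k^{2/3}\}.$$
This set has Gaussian measure $1-o(1)$. Since $\gamma(\theta-w_b)=\gamma(\theta)e^{\langle\theta,w_b\rangle-|w_b|^2/2}$, Lemma 4.5(b) gives
$$p_{\rm fail}\ge(1-o(1))\int_\Theta\gamma(\theta)\sum_\Gamma\mathbf P_\theta(\Gamma,\mathcal T_{\theta,\xi})\cdot\frac1k\sum_{b\in B(\Gamma)}e^{\langle\theta,w_b\rangle-|w_b|^2/2}\,d\theta. \tag{13}$$

Because $\mathbf 1\in V(\Gamma)$, we have $\sum_{b\in[k]}w_b=R\mathbf 1$. Also $\sum_{b\in[k]}|w_b|^2=R^2\dim V(\Gamma)\le R^2\sqrt k$. The one color outside $B(\Gamma)$ has $|\langle\theta,w_b\rangle|\le2R\sqrt k$. So the average of the exponents in (13) over $B(\Gamma)$ is at least
$$-\frac{R\,(k^{2/3}+2\sqrt k)+R^2\sqrt k/2}{k-1}=-o(1).$$

By Jensen's inequality, the last factor in (13) is at least $1-o(1)$. Averaging over $\xi$ and applying Lemma 4.5(a) yields $p_{\rm fail}\ge1-o(1)$. This holds uniformly over the fixed random bits, and the theorem follows by averaging. ∎

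### 4.4 The role of the initial bias

We now show that a bias well below $\sqrt n$ makes the problem polynomially hard, even for two colors.

**Theorem 4.6 (small bias).** *Let $k\ge2$ and $1\le s\le\sqrt n$. Every protocol with $h$ samples and $K$ messages that solves bias $s$ in $T$ rounds satisfies*
$$hT=\Omega\left(\min\left\{\frac n{s^2},\ \frac1K\sqrt{\frac n{s\ln n}}\right\}\right).$$
*In particular, $hT=\Omega(\min\{n/s^2,n^{1/7}\})$ when $K\le n^{1/10}$.*

*Proof.* Increase $s$ by one if necessary, so that $n_0=n-s$ is even. Form a *core* of $n_0$ nodes, half of color $1$ and half of color $2$. Give the $s$ *extra* nodes color $b\in\{1,2\}$.

Let $P_b$ be the law of the run. Let $Q_b$ be its law when every node samples from the core only. Under $Q_b$, the behavior of the core does not depend on $b$. Under $P_b$, a given core node outputs $b$ with probability at least $2/3$. By Pinsker's inequality, it is therefore impossible that $\mathrm{KL}(Q_b\|P_b)\le1/20$ for both values of $b$. We bound this divergence for each fixed value of the shared bits.

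In this proof, $\nu_t$ and $\omega_t$ denote the empirical laws of the messages displayed in round $t$ by the core and by the extra nodes. Put $\epsilon=s/n$. By the chain rule,
$$\mathrm{KL}(Q_b\|P_b)=nh\sum_{t=1}^T\mathbf E_{Q_b}\,\mathrm{KL}\big(\nu_t\,\big\|\,(1-\epsilon)\nu_t+\epsilon\omega_t\big). \tag{14}$$

Condition on the run of the core. The extra nodes are then independent. Each displays $y$ in round $t$ with the probability $m_t(y)$ that a node of color $b$ does so after independent reads from $\nu_1,\dots,\nu_{t-1}$.

Under a fixed $\mathbf P^{\boldsymbol\nu}$, the number of core nodes of color $b$ that display $y$ in round $t$ is binomial with mean $n_0m_t(y)/2$. Apply Lemmas 2.2 and A.1 to the core, with $\Lambda=10KT\ln n$. With probability at least $1-n^{-3}$,
$$m_t(y)\le4\nu_t(y)+8\Lambda/n_0\qquad\text{for all }t,y. \tag{15}$$

Assume (15), fix $t$, and drop it from the notation. Let $D=\{y:\nu(y)\ge\Lambda/n_0\}$. Then $m\le12\nu$ on $D$ and $m\le12\Lambda/n_0$ outside $D$. On the support of $\nu$, put $x=\epsilon(\omega\mathbb 1_D/\nu-1)\ge-1/2$. Since $-\ln(1+x)\le-x+x^2$ in this range,
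$$\mathrm{KL}\big(\nu\,\|\,(1-\epsilon)\nu+\epsilon\omega\big)\le\sum_y\nu(y)\big(-x(y)+x(y)^2\big)\le\epsilon\,\omega(\Sigma\setminus D)+\epsilon^2\Big(1+\sum_{y\in D}\frac{\omega(y)^2}{\nu(y)}\Big).$$

We have $\mathbf E\,\omega(y)=m(y)$ and $\mathbf E\,\omega(y)^2\le m(y)^2+m(y)/s$. So the right-hand side has conditional expectation $O(\epsilon K\Lambda/n+\epsilon^2+\epsilon^2K/s)$. When (15) fails, the divergence is still at most $-\ln(1-\epsilon)\le1$. Substituting in (14),
$$\mathrm{KL}(Q_b\|P_b)=O\left(\frac{hTs^2}{n}+\frac{(hT)^2sK^2\ln n}{n}\right).$$
This is at most $1/20$ when $hT$ is a small enough multiple of the stated minimum. ∎

For two colors, the term $n/s^2$ is tight up to a logarithmic factor. If every node adopts the majority of $O(n\log n/s^2)$ reads of the initial colors, then w.h.p. the bias becomes a large multiple of $\sqrt{n\log n}$. The 3-majority dynamics then finishes in $O(\log n)$ further rounds [9].

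## 5 Open Questions

The main question is whether our lower bounds hold for messages of any polylogarithmic length. The edit in Lemma 4.5 relies on many nodes displaying the same message. It breaks down once messages can carry unique identifiers.

A second question is whether the $\Omega(\log k\log n)$ bound holds with two-way interactions, and in particular for population protocols. Such protocols can conserve sums exactly, so sampling noise no longer hides the nonlinear effect of a shift. Theorem 4.6 is false in that setting [10].

Finally, we treated biases up to $n^{3/5}$, for which a linear approximation is accurate enough. For much larger biases, it would be interesting to know whether each doubling of the relative gap still costs $\Omega(\log k)$ rounds.

## References

[1] E. Arias-Castro, E. Candès, M. Davenport. On the fundamental limits of adaptive sensing. *IEEE Trans. Inf. Theory* 59(1), 2013.

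[2] G. Bankhamer, P. Berenbrink, F. Biermeier, R. Elsässer, H. Hosseinpour, D. Kaaser, P. Kling. Fast consensus via the unconstrained undecided state dynamics. *SODA* 2022. arXiv:2103.10366.

[3] L. Becchetti, A. Clementi, E. Natale, F. Pasquale, R. Silvestri, L. Trevisan. Simple dynamics for plurality consensus. *SPAA* 2014. arXiv:1310.2858.

[4] P. Berenbrink, T. Friedetzky, G. Giakkoupis, P. Kling. Efficient plurality consensus, or: the benefits of cleaning up from time to time. *ICALP* 2016.

[5] L. Boczkowski, O. Feinerman, A. Korman, E. Natale. Limits for rumor spreading in stochastic populations. *ITCS* 2018.

[6] A. Clementi, L. Gualà, E. Natale, F. Pasquale, G. Scornavacca, L. Trevisan. Consensus needs broadcast in noiseless models but can be exponentially easier in the presence of noise. arXiv:1807.05626.

[7] I. Csiszár. The method of types. *IEEE Trans. Inf. Theory* 44(6), 1998.

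[8] F. d'Amore, J. Rybicki, N. Shimizu, T. Shiraga, R. Vacus. Nearly-optimal time-sample trade-off in consensus dynamics. arXiv:2610.40562, 2026.

[9] B. Doerr, L. A. Goldberg, L. Minder, T. Sauerwald, C. Scheideler. Stabilizing consensus with the power of two choices. *SPAA* 2011.

[10] D. Doty, M. Eftekhari, L. Gąsieniec, E. Severson, P. Uznański, G. Stachowiak. A time and space optimal stable population protocol solving exact majority. *FOCS* 2021.

[11] A. El-Hayek, R. Elsässer, S. Schmid. An almost tight lower bound for plurality consensus with undecided state dynamics in the population protocol model. *PODC* 2025.

[12] M. Ghaffari, M. Parter. A polylogarithmic gossip algorithm for plurality consensus. *PODC* 2016.

[13] E. Price, D. Woodruff. Lower bounds for adaptive sparse recovery. *SODA* 2013.

[14] N. Shimizu, T. Shiraga. 3-Majority and 2-Choices with many opinions. *PODC* 2025. arXiv:2503.02426.

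## A Useful Bounds

**Lemma A.1 (Bernstein's inequality).** *Let $X$ be a sum of independent indicators with $\mathrm{Var}\,X\le\sigma^2$. One may always take $\sigma^2=\mathbf EX$. For every $\lambda>0$,*
$$\mathbf P\big(|X-\mathbf EX|>\sqrt{2\lambda\sigma^2}+\lambda\big)\le2e^{-\lambda}.$$

**Lemma A.2 (Pinsker's inequality).** *For probability measures $P,Q$ and every event $B$,*
$$|P(B)-Q(B)|\le\sqrt{\mathrm{KL}(Q\|P)/2}.$$
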